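\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tw}{tw}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tower gaps in Ramsey numbers from one extra colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $R_q(H)$ for the $q$-colour Ramsey number of a hypergraph $H$. We prove that for all $q\ge2$ and $k>(q+1)^2$ there are connected $k$-uniform hypergraphs $H_n$ on $n$ vertices for which $R_q(H_n)=O(n)$, while $R_{q+1}(H_n)$ is at least a tower of height $k-(q+1)^2$. This height is best possible up to the additive term $(q+1)^2$. The widest gap known before, due to Dubroff, Gir\~ao, Hurley and Yap, had height of order $\log\log k$ and required the number of colours to grow with $k$.

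We also show that, already in uniformity $3$, a linear $2$-colour Ramsey number is compatible with a $3$-colour Ramsey number that is exponential in a power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Given a $k$-uniform hypergraph (or \emph{$k$-graph}) $H$, its \emph{$q$-colour Ramsey number} $R_q(H)$ is the least $N$ for which a monochromatic copy of $H$ appears whenever the edges of the complete $k$-graph $K_N^{(k)}$ are coloured with $q$ colours. These numbers are measured with the tower functions $\tw_1(x)=x$ and $\tw_{h+1}(x)=2^{\tw_h(x)}$, where $h$ is called the \emph{height}. By a theorem of Erd\H os and Rado~\cite{ER52}, every $k$-graph $H$ on $n$ vertices satisfies
\begin{equation}\label{eq:ER}
n\le R_q(H)\le \tw_k(Cn),
\end{equation}
with $C$ depending only on $k$ and $q$. The stepping-up construction of Erd\H os and Hajnal (see~\cite{GRS90}) shows that cliques reach height $k$ when $q\ge4$, but it only gives height $k-1$ when $q=2$. Erd\H os, Hajnal and Rado~\cite{EHR65} conjectured that two colours suffice for height $k$, and this has made it important to understand how much the height can depend on the number of colours.

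The first strong dependence was found by Conlon, Fox and R\"odl~\cite{CFR17}. They studied a family of $3$-graphs, the \emph{hedgehogs}, whose Ramsey numbers are polynomial for two colours, at most quasi-polynomial for three, and exponential in a power of the number of vertices for four. They then asked whether, in higher uniformity, additional colours can raise a polynomial Ramsey number to a tower of any given height. Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY23} showed that they can, by constructing $k$-graphs for which $R_2$ is polynomial and $R_{q(k)}$ is at least a tower of height $\Omega(\log\log k)$. Here the number of colours $q(k)$ tends to infinity with $k$.

Their theorem leaves two basic problems open. The first is whether gaps of unbounded height occur between two \emph{fixed} numbers of colours, such as the two and four colours that matter for cliques. The second is where, between $\log\log k$ and $k$, the widest gap in uniformity $k$ lies. Our main result settles the first problem, and settles the second up to an additive constant. A single extra colour, added to any number $q\ge2$ of colours, can carry a Ramsey number across almost the whole range allowed by~\eqref{eq:ER}.

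\begin{theorem}\label{thm:main}
For all $q\ge2$ and $k>(q+1)^2$ there is a constant $C$ with the following property. For every sufficiently large $n$, there is a connected $k$-graph $H_n$ on $n$ vertices with
\[
R_q(H_n)\le Cn\qquad\text{and}\qquad R_{q+1}(H_n)\ge \tw_{k-(q+1)^2}\big(n^{1/(k+4)}\big).
\]
\end{theorem}

Here a hypergraph is \emph{connected} if, for every partition of its vertices into two non-empty parts, some edge meets both parts. For $q=2$, the theorem gives a linear $2$-colour Ramsey number together with a $3$-colour Ramsey number of height at least $k-9$. By~\eqref{eq:ER}, no fixed number of colours can give height greater than $k$.

Theorem~\ref{thm:main} says nothing about small uniformities. For these, we show that the exponential gap of~\cite{CFR17} can be obtained with three colours instead of four, although the $3$-uniform hedgehogs themselves do not have this property.

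\begin{theorem}\label{thm:small}
For every $k\ge3$ there are constants $c,C>0$ with the following property. For every sufficiently large $n$, there is a connected $k$-graph $H_n$ on $n$ vertices with $R_2(H_n)\le Cn$ and $R_3(H_n)\ge 2^{n^c}$.
\end{theorem}

Both constructions follow a scheme of Pavez-Sign\'e, Piga and Sanhueza-Matamala~\cite{PPS22}. One takes a small \emph{core}, whose size is tuned so that its Ramsey number fits under a given target, and makes up the remaining vertices with a sparse tail that has little effect on the Ramsey number. With a clique as the core, they obtained graphs with $R_2=O(n)$ and $R_3=\Omega(n\log n)$, as well as connected graphs with $R_2=O(n\log n)$ and $R_3=\Omega(n\log^2n)$. We design cores that react far more strongly to an extra colour, and show that a large star can be attached to them at linear cost.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

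Hypergraphs of bounded degree have linear Ramsey numbers. We use the multicolour form of this fact given by Conlon, Fox and Sudakov~\cite[Theorem~5]{CFS09}, to which we refer for the earlier proofs.

\begin{lemma}[\cite{CFS09}]\label{lem:bounded}
For all $p$, $q$ and $D$ there is a constant $C$ such that $R_q(P)\le Ct$ for every $p$-graph $P$ with $t$ vertices and maximum degree at most $D$.
\end{lemma}

A \emph{transversal} of disjoint sets $Y_1,\dots,Y_p$ is a set $\{y_1,\dots,y_p\}$ with $y_j\in Y_j$ for every $j$. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:expander}
For all $p\ge2$ and $\varepsilon>0$ there is a constant $D$ such that, for every $t$, some $p$-graph $P$ on $t$ vertices with maximum degree at most $D$ has the following property. Any $p$ disjoint sets of at least $\varepsilon t$ vertices each have a transversal which is an edge of $P$.
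\end{lemma}

\begin{proof}
Fix an integer $\lambda>(2/\varepsilon)^p\ln(p+1)$, and pick $\lambda t$ elements of $[t]^p$ independently and uniformly at random. Given disjoint $Y_1,\dots,Y_p\subseteq[t]$ of size at least $\varepsilon t/2$, the probability that none of the chosen tuples is in $Y_1\times\dots\times Y_p$ is at most $\exp(-(\varepsilon/2)^p\lambda t)<(p+1)^{-t}$. There are at most $(p+1)^t$ such products, so some outcome meets all of them. The tuples with distinct entries define a $p$-graph in which at most $\varepsilon t/2$ vertices have degree greater than $D=2p\lambda/\varepsilon$. Deleting all edges at these vertices gives the required $P$.
\end{proof}

We can now describe the core. For a $p$-graph $P$, let $P^*$ be the $(p+1)$-graph on $V(P)$ formed by all $(p+1)$-sets that contain an edge of $P$. For an $s$-graph $G$ and $k>s$, a \emph{$k$-uniform expansion} of $G$ is obtained by replacing each edge $A$ of $G$ with one or more edges $A\cup S$, where $S$ consists of $k-s$ new vertices that lie in no other edge. We call $V(G)$ the \emph{body} of the expansion, and regard $G$ as its own $s$-uniform expansion.

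The core will be a $k$-uniform expansion of $P^*$, where $P$ is a $(k-q)$-graph from Lemma~\ref{lem:expander}. The point is that a $k$-set containing a given edge of $P$ has room for $q$ further vertices, one for each of $q$ colours, but not for $q+1$. Hypergraphs closely related to $P^*$ were used by Conlon, Fox and Sudakov~\cite{CFS09} and by Brada\v c, Fox and Sudakov~\cite{BFS23} to obtain large $4$-colour Ramsey numbers with few edges, and hedgehogs are expansions of cliques.

We start with the upper bounds. In an edge-coloured complete hypergraph, call a vertex set $A$ \emph{$b$-rich in colour $i$} if, for every set $Z$ of at most $b$ vertices outside $A$, some edge of colour $i$ contains $A$ and avoids $Z$. If all edges in a copy of $G$ are $b$-rich in colour $i$, then any expansion of $G$ of the right uniformity with at most $b$ vertices can be embedded in colour $i$ greedily, one edge at a time. The following cleaning step is modelled on an argument in~\cite[Section~3]{CFR17}.

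\begin{lemma}\label{lem:clean}
Let $k>s\ge1$, and let $q,b,r,N$ be positive integers with $N>qbr^{s+1}$. Every $q$-colouring of $K_N^{(k)}$ has a set $W$ of $r$ vertices such that, for every edge $E\subseteq W$, all $s$-subsets of $E$ are $b$-rich in the colour of $E$.
\end{lemma}

\begin{proof}
If an $s$-set $A$ is not $b$-rich in colour $i$, then some set of at most $b$ vertices outside $A$ meets every edge of colour $i$ containing $A$. Fix one such set for each of these colours, and let $Z(A)$ be their union, so that $|Z(A)|\le qb$. For a uniformly random $r$-set $W$, the expected number of pairs $(A,z)$ with $z\in Z(A)$ and $A\cup\{z\}\subseteq W$ is at most $qbN^s(r/N)^{s+1}<1$. Any $W$ with no such pair has the required property.
\end{proof}

\begin{lemma}\label{lem:core}
For all $p\ge2$, $q\ge1$ and $D$ there is a constant $C$ such that the following holds. Let $P$ be a $p$-graph with $t\ge p+q$ vertices and maximum degree at most $D$, and let $J$ be a $(p+q)$-uniform expansion of $P^*$ with at most $b$ vertices. Then
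\[
R_q(J)\le Cbt^{p+2}.
\]
\end{lemma}

\begin{proof}
The case $q=1$ is trivial, so suppose that $q\ge2$. Let $r=R_q(P)$. Then $r\ge t\ge p+q$, and $r=O(t)$ by Lemma~\ref{lem:bounded}. Consider a $q$-colouring of the complete $(p+q)$-graph on $qbr^{p+2}+1$ vertices, and let $W$ be the $r$-set given by Lemma~\ref{lem:clean} with $s=p+1$.

We claim that for each $p$-set $A\subseteq W$ there is a colour $i$ such that $A\cup\{x\}$ is $b$-rich in colour $i$ for all $x\in W\setminus A$. If not, then for every colour $i\in[q]$ we can pick $x_i\in W\setminus A$ such that $A\cup\{x_i\}$ is not $b$-rich in colour $i$. The set $A\cup\{x_1,\dots,x_q\}$ has at most $p+q$ vertices, so it lies in an edge $E\subseteq W$. Whatever the colour of $E$ is, this contradicts the choice of $W$.

Give each $p$-subset of $W$ such a colour. As $|W|=R_q(P)$, this auxiliary colouring has a copy of $P$ in some colour $i$. All edges of the corresponding copy of $P^*$ are $b$-rich in colour $i$, and so $J$ can be embedded in that colour.
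\end{proof}

The next lemma will let us attach the tail. A star can be grown from a vertex in any colour in which that vertex is rich, and the lemma allows us to work with those colours only. Part~\ref{it:clique} is not needed until Section~\ref{sec:small}.

\begin{lemma}\label{lem:tail}
Let $q\ge2$, $m\ge k\ge3$, $n\ge1$ and $N\ge2^{q+3}qmn$. For every $q$-colouring of $K_N^{(k)}$, there are a set $W$ of at least $n$ vertices and a non-empty set $L$ of colours such that
\begin{enumerate}
\item\label{it:vertex} for every $v\in W$, the set $\{v\}$ is $n$-rich in every colour of $L$;
\item\label{it:shadow} every $(k-1)$-subset of $W$ is $n$-rich in some colour of $L$;
\item\label{it:clique} some $m$ vertices of $W$ span only edges with colours in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the pigeonhole principle, there are a set $L$ of colours and a set $U$ of at least $8qmn$ vertices such that, for each $v\in U$, the colours in which $\{v\}$ is $n$-rich are exactly those of $L$. Each $v\in U$ therefore has a set $Z(v)$ of at most $qn$ other vertices such that all edges containing $v$ and avoiding $Z(v)$ have colours in $L$. Let $W$ consist of the vertices of $U$ that lie in $Z(v)$ for at most $2qn$ choices of $v\in U$. Double counting gives $|W|\ge|U|/2\ge4qmn$, and~\ref{it:vertex} is immediate.

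Let $A$ be a $(k-1)$-subset of $W$. All but at most $(k-1)(2qn+1)\le3qmn$ vertices $v\in U$ satisfy $v\notin A$ and $A\cap Z(v)=\emptyset$. Thus more than $qn$ edges $A\cup\{v\}$ have colours in $L$, and more than $n$ of them share a colour. This proves~\ref{it:shadow} and shows that $L$ is non-empty.

Finally, choose distinct $v_1,\dots,v_m\in W$ in turn so that $v_i\notin Z(v_j)$ for all $i$ and $j$. This is possible because each chosen vertex rules out at most $3qn+1$ vertices, itself included. These $m$ vertices satisfy~\ref{it:clique}.
\end{proof}

We turn to the lower bound. Fix $q\ge2$. We say that $s$-graphs $F_0,\dots,F_q$ on a common vertex set $V$ form a \emph{$(t,u)$-system} if the following two conditions hold.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S1} For every non-empty $I\subseteq\{0,\dots,q\}$ and every choice of edges $A_i\in F_i$, $i\in I$,
\[
\Big|\bigcup_{i\in I}A_i\Big|\ge s+|I|-1.
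\]
\item\label{S2} For every $i$ and every $X\subseteq V$ with $|X|\ge t$, there are disjoint sets $Y_1,\dots,Y_{s-1}\subseteq X$, each of size $u$, all of whose transversals extend to an edge of $F_i$ inside $X$.
\end{enumerate}

We construct systems by a variant of the Erd\H os--Hajnal stepping-up. The idea of sharing out, among the colours, those configurations that do not step down was used in~\cite{DGHY23}, and a treatment of stepping-up through the shapes of binary trees can be found in~\cite{HNWY25}. Our task is to choose shapes that preserve~\ref{S1} and~\ref{S2} at the same time.

\begin{lemma}\label{lem:step}
Let $s\ge q^2+q+4$, and let $t,u,M$ be positive integers. If there is a $(t,u)$-system of $(s-1)$-graphs on $M$ vertices, then there is a $(2^s(t+2u),u)$-system of $s$-graphs on $2^M$ vertices.
\end{lemma}

\begin{proof}
Let $F_0,\dots,F_q$ be the given system, with vertex set $[M]$, and let $V=\{0,1\}^M$. For distinct $x,y\in V$, write $\delta(x,y)$ for the first coordinate in which they differ. For $X\subseteq V$, let $\Delta(X)$ be the set of values taken by $\delta$ on pairs from $X$. If $|X|\ge2$, then the first coordinate that is not constant on $X$ splits $X$ into two non-empty parts. Induction on this splitting shows that $|\Delta(X)|\le|X|-1$ for every non-empty $X$.

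Given a non-empty set $X\subseteq V$, put $X_0=X$. As long as $|X_{j-1}|\ge2$, let $\gamma_j$ be the first coordinate that is not constant on $X_{j-1}$, and name the two resulting parts $X_j$ and $B_j$ so that $|X_j|\ge|B_j|$. We obtain a chain $X_0\supset X_1\supset\dots\supset X_\ell$ with $|X_\ell|=1$, which we call the \emph{decomposition} of $X$. The sets $B_j$ are its \emph{branches}. We have $\gamma_1<\dots<\gamma_\ell$ and, for distinct $x,y\in X_{j-1}$,
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta(x,y)&=\gamma_j&&\text{if exactly one of $x,y$ is in $B_j$,}\\
\delta(x,y)&>\gamma_j&&\text{otherwise.}
\end{aligned}
\end{equation}

A \emph{comb} is a set whose elements can be listed as $x_1,\dots,x_r$ so that, for some $d_1<\dots<d_{r-1}$, we have $\delta(x_a,x_{a'})=d_a$ whenever $a<a'$. For $0\le i\le q$, a \emph{fork of type $i$} is an $s$-set consisting of a comb $x_1,\dots,x_{s-1}$, listed in this way, and one more vertex $x$ such that
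\[
\delta(x,x_a)>d_a,\qquad\text{where } a=iq+1.
\]
The number of vertices that follow $x_a$ in this comb is $s-2-iq\ge q+2$. Define $F_i'$ to be the $s$-graph on $V$ whose edges are the forks of type $i$ and the $s$-vertex combs $A$ with $\Delta(A)\in F_i$.

\begin{claim}
The $s$-graphs $F_0',\dots,F_q'$ satisfy~\ref{S1}.
\end{claim}

\begin{proof}
Let $A_i\in F_i'$ for $i\in I$, let $X=\bigcup_{i\in I}A_i$, and suppose for a contradiction that $|X|\le s+|I|-2$. Then each $A_i$ misses at most $|I|-2\le q-1$ vertices of $X$. Take the decomposition of $X$, and let $w\ge0$ be the largest index with $|X_w|\ge q+2$. We first show that
\begin{equation}\label{eq:comb}
|A\cap B_j|\le1\quad\text{for all $1\le j\le w$ and all combs $A\subseteq X$ with $|A|\ge s-1$.}
\end{equation}
Such a comb misses at most $q$ vertices of $X$, so it has two vertices in $X_w\subseteq X_j$. Suppose it also has two vertices in $B_j$. The earliest of these four vertices in the comb has the same value of $\delta$ with each of the other three, which is impossible by~\eqref{eq:delta}. This proves~\eqref{eq:comb}.

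Next, suppose that $A_i$ is a fork of type $i$, with $x_1,\dots,x_{s-1}$, $x$ and $a$ as in the definition. The vertices of $S=\{x,x_a,x_{a+1},\dots,x_{s-1}\}$ agree on all coordinates before $d_a$, and coordinate $d_a$ separates $\{x,x_a\}$ from the rest of $S$. Let $j=j(i)$ be the largest index with $S\subseteq X_{j-1}$.

If $S\subseteq B_j$, then every vertex of $A_i\cap X_j$ is some $x_{a'}$ with $a'<a$ and $d_{a'}=\gamma_j$. There is at most one such vertex, so $|X_j|\le q<|S|\le|B_j|$, contrary to the definition of the decomposition. Hence $S$ meets both $B_j$ and $X_j$, which gives $\gamma_j=d_a$ and $A_i\cap X_{j-1}=S$. The part of $X_{j-1}$ that contains $x$ and $x_a$ then has at most $q+1$ vertices, whereas the other part has at least $q+2$. It follows that
\[
A_i\cap B_j=\{x,x_a\}\qquad\text{and}\qquad s-2-iq\le|X_j|\le s-2-iq+(q-1).
\]
In particular, $j(i)\le w$ and $|B_{j(i)}|\ge2$. The intervals just obtained for $|X_{j(i)}|$ are disjoint for different $i$, so the indices $j(i)$ are distinct.

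Let $f$ be the number of $i\in I$ for which $A_i$ is a fork of type $i$. Suppose first that $f=|I|$, and fix $i\in I$. The extra vertex $x$ of $A_i$ lies in $B_{j(i)}$. Applying~\eqref{eq:comb} to $A_i\setminus\{x\}$, we see that $A_i$ misses a vertex of $B_{j(i')}$ for every $i'\in I\setminus\{i\}$. So $A_i$ misses at least $|I|-1$ vertices of $X$, a contradiction.

Suppose now that $f<|I|$. For each of the other $|I|-f$ indices, $A_i$ is a comb with $\Delta(A_i)\in F_i$. By~\eqref{eq:delta} and~\eqref{eq:comb}, all these sets $\Delta(A_i)$ lie in $\{\gamma_1,\dots,\gamma_w\}\cup\Delta(X_w)$. Condition~\ref{S1} for $F_0,\dots,F_q$ therefore gives
\[
(s-1)+(|I|-f)-1\le w+|X_w|-1.
\]
At least $f$ of the branches $B_1,\dots,B_w$ have two or more vertices, so
\[
|X|\ge w+f+|X_w|\ge s+|I|-1,
\]
which is again a contradiction.
\end{proof}

It remains to check~\ref{S2}. Put $\lambda=t+2u$, fix $i$, and take the decomposition $X_0\supset\dots\supset X_\ell$ of a set $X\subseteq V$ with $|X|\ge2^s\lambda$. We distinguish two cases according to its length.\medskip

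\noindent\emph{Case 1: $\ell\ge t+u$.}
Pick $x_j\in B_j$ for each $j\le t+u$, so that $\delta(x_j,x_{j'})=\gamma_j$ for $j<j'$. Apply~\ref{S2} to $F_i$ and $\Gamma=\{\gamma_1,\dots,\gamma_t\}$, and let $\Gamma_1,\dots,\Gamma_{s-2}\subseteq\Gamma$ be the resulting sets. Define
\[
Y_a=\{x_j:\gamma_j\in\Gamma_a\}\ \text{ for } a\le s-2,\qquad Y_{s-1}=\{x_{t+1},\dots,x_{t+u}\}.
\]
Consider a transversal $\{x_{j_1},\dots,x_{j_{s-2}},y\}$, where $y\in Y_{s-1}$. There is a further index $j\le t$ for which $\{\gamma_{j_1},\dots,\gamma_{j_{s-2}},\gamma_j\}$ is an edge of $F_i$. Adding $x_j$ to the transversal gives a comb $A\subseteq X$ for which $\Delta(A)$ is this edge, so $A\in F_i'$.\medskip

\noindent\emph{Case 2: $\ell<t+u$.}
We group consecutive branches. Let $j_0=0$ and, for $a=1,\dots,s-1$, let $j_a>j_{a-1}$ be the least index for which $Z_a=X_{j_{a-1}}\setminus X_{j_a}$ has at least $\lambda$ vertices. This index exists provided that $|X_{j_{a-1}}|>\lambda$, and then its minimality gives
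\[
|X_{j_a}|\ge\tfrac12|X_{j_a-1}|\ge\tfrac12\big(|X_{j_{a-1}}|-\lambda\big).
\]
By induction, $|X_{j_a}|\ge(2^{s-a}-1)\lambda$, so all of $Z_1,\dots,Z_{s-1}$ are defined.

Fewer than $t+u$ vertices lie in branches of size one. We may therefore choose sets $Y_a\subseteq Z_a$ of size $u$ whose vertices all lie in branches of size at least two. By~\eqref{eq:delta}, every transversal $y_1,\dots,y_{s-1}$ with $y_a\in Y_a$ is a comb in this order. Adding a second vertex from the branch of $y_{iq+1}$ turns it into a fork of type $i$ inside $X$, as required.
\end{proof}

We now choose the size of the core and put the pieces together. As in the lower bounds for hedgehogs in~\cite{KR06,CFR17}, each edge will be coloured with the index of a family that it avoids.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=k-q$, $s=p+1$ and $h=k-(q+1)^2$, so that $s=(q^2+q+3)+(h-1)$. For every $u\ge1$, the edgeless $(q^2+q+3)$-graphs on $u$ vertices form a $(2u,u)$-system, since both conditions are vacuous. After $h-1$ applications of Lemma~\ref{lem:step}, we obtain a $(Ku,u)$-system of $s$-graphs on $\tw_h(u)$ vertices, where the integer $K$ depends only on $k$ and $q$.

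Let $n$ be large, and let $t$ be the largest integer with $t\le n^{1/(k+3)}$ and $t\equiv n\pmod{k-1}$. Let $P$ be the $p$-graph on $t$ vertices given by Lemma~\ref{lem:expander} with $\varepsilon=1/(2pK)$. It has bounded maximum degree and at least one edge, so $P^*$ is connected and has $O(t^2)$ edges. Let $J$ be the $k$-uniform expansion of $P^*$ in which every edge is replaced by $k-1$ edges. This multiplicity only serves to ensure that $b=|V(J)|$ satisfies $b\equiv n\pmod{k-1}$. Since $b=O(t^2)$, we have $b\le n$. Form $H_n$ from $J$ by adding $(n-b)/(k-1)$ edges through one vertex of the body, each with $k-1$ new vertices of its own. We call these edges the \emph{star}. The $k$-graph $H_n$ is connected and has $n$ vertices.\medskip

\noindent\emph{The upper bound.}
Let $J^-$ be the $(k-1)$-uniform expansion of $P^*$ obtained by deleting one vertex outside the body from each edge of $J$; if $q=2$, then $J^-=P^*$. Since $p\le k-2$, Lemma~\ref{lem:core} shows that both $R_q(J)$ and $R_{q-1}(J^-)$ are $O(t^{k+2})$. By the choice of $t$, both are at most $n$.

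Consider a $q$-colouring of $K_N^{(k)}$ with $N=2^{q+3}qkn$, and take $W$ and $L$ from Lemma~\ref{lem:tail} with $m=k$. We find a monochromatic copy of $J$ with its body in $W$ and its colour in $L$. If $|L|=q$, this follows from $|W|\ge R_q(J)$. If $|L|\le q-1$, we use~\ref{it:shadow} to give each $(k-1)$-subset of $W$ a colour of $L$ in which it is $n$-rich. As $|W|\ge R_{q-1}(J^-)$, there is a monochromatic copy of $J^-$ in this auxiliary colouring, and it extends greedily to the desired copy of $J$. In both cases,~\ref{it:vertex} lets us add the star greedily in the same colour. Hence $R_q(H_n)\le2^{q+3}qkn$.\medskip

\noindent\emph{The lower bound.}
Let $u=\lfloor t/K\rfloor\ge\varepsilon t$, and let $F_0,\dots,F_q$ be a $(Ku,u)$-system of $s$-graphs on a set $V$ of $\tw_h(u)$ vertices. By~\ref{S1}, a set containing an edge of every $F_i$ has at least $s+q=k+1$ vertices. We can thus give each $k$-subset of $V$ a colour $i\in\{0,\dots,q\}$ such that it contains no edge of $F_i$.

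Suppose there is a copy of $J$ in colour $i$, and let $X$ be its body. Since $|X|=t\ge Ku$, we may take sets $Y_1,\dots,Y_p\subseteq X$ as in~\ref{S2}. They have size $u\ge\varepsilon t$, so one of their transversals is an edge of the copy of $P$ on $X$. This transversal lies in an edge $A\subseteq X$ of $F_i$. But $A$ is also an edge of the copy of $P^*$, so it is contained in a $k$-set of colour $i$, contradicting the definition of the colouring. We conclude that, for large $n$,
\[
R_{q+1}(H_n)\ge R_{q+1}(J)>\tw_h(\lfloor t/K\rfloor)\ge\tw_h\big(n^{1/(k+4)}\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

This time the core has two parts. An expansion of a large complete graph will be avoided in two of the colours, and a clique of bounded size will be avoided in the third.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $m=R_2(K_k^{(2)})$ and let $n$ be large. Take the largest integer $t$ with $t\le n^{1/(3m+3)}$ and $t\equiv n\pmod{k-1}$. We may assume that $t\ge R_2(K_m^{(k)})$. Start from the $k$-uniform expansion of $K_t^{(2)}$ in which every pair is replaced by $k-1$ edges, and obtain $J$ by adding a copy of $K_m^{(k)}$ on $m$ vertices of the body. Then $b=|V(J)|=O(t^2)$ and $b\equiv n\pmod{k-1}$. As before, attach a star to one vertex of the body to get a connected $k$-graph $H_n$ on $n$ vertices.

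By the bound of Erd\H os~\cite{E47}, the pairs of a set of $\lfloor2^{t/2}\rfloor$ vertices can be coloured red and blue with no monochromatic $K_t^{(2)}$. Colour a $k$-set red if all its pairs are red, blue if all its pairs are blue, and green otherwise. The body of a red or blue copy of $J$ would be a monochromatic $K_t^{(2)}$. There is no green $K_m^{(k)}$ either, since any $m$ vertices contain a monochromatic $K_k^{(2)}$. Hence $R_3(H_n)>2^{t/2}\ge2^{n^c}$, where $c=1/(3m+4)$.

We next show that $R_2(J)\le n$. Let $r=2t^m$, so that $2br^3=O(t^{3m+2})$ is less than $n$. Given a red-blue colouring of $K_n^{(k)}$, take the $r$-set $W$ from Lemma~\ref{lem:clean} with $s=2$. Call a pair in $W$ \emph{red-poor} if it is not $b$-rich in red, and define \emph{blue-poor} pairs likewise. Every edge inside $W$ that contains a red-poor pair is blue, and every such edge that contains a blue-poor pair is red. As $k\ge3$, no vertex lies in both a red-poor and a blue-poor pair. By symmetry, we may assume that some set $W'\subseteq W$ of $t^m$ vertices contains no red-poor pair.

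The Erd\H os--Szekeres bound~\cite{ES35} says that every graph on at least $\binom{m+t-2}{m-1}$ vertices has a clique of size $m$ or an independent set of size $t$. Since $\binom{m+t-2}{m-1}\le t^m$, we can apply it to the graph of blue-poor pairs in $W'$. A clique of size $m$ spans a red $K_m^{(k)}$, and any $t$-subset of $W'$ containing it is the body of a red copy of $J$. An independent set of size $t$ contains a monochromatic $K_m^{(k)}$ and has all its pairs $b$-rich in both colours, so it too is the body of a monochromatic copy of $J$. Thus $R_2(J)\le n$.

Finally, consider a red-blue colouring of $K_N^{(k)}$ with $N=64mn$, and now let $W$ and $L$ be given by Lemma~\ref{lem:tail}. If $L$ contains both colours, then $W$ contains a monochromatic copy of $J$, because $|W|\ge n$. Otherwise $L$ consists of one colour, say red, and by~\ref{it:clique} there is a red $K_m^{(k)}$ in $W$. Use it as the clique of $J$. Place the rest of the body, and all but one of the new vertices of each expansion edge, arbitrarily in $W$. By~\ref{it:shadow}, the missing vertices can be added greedily to give a red copy of $J$. In both cases we attach the star using~\ref{it:vertex}, and so $R_2(H_n)\le64mn$.
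\end{proof}

\section{Concluding remarks}

\subsection{The exact height}
Let $h_q(k)$ be the largest $h$ for which there are $c>0$ and $n$-vertex $k$-graphs $H_n$ with $R_q(H_n)=n^{O(1)}$ and $R_{q+1}(H_n)\ge\tw_h(n^c)$ for all large $n$. Theorem~\ref{thm:main} and~\eqref{eq:ER} give
\[
k-(q+1)^2\le h_q(k)\le k,
\]
and Theorem~\ref{thm:small} gives $h_2(k)\ge2$ for all $k\ge3$. We have not determined the exact value. The smallest case asks whether the gap in Theorem~\ref{thm:small} can be made doubly exponential for $3$-graphs.

\begin{question}
Is $h_2(3)=2$? More generally, is $h_2(k)=k-1$ for every $k\ge3$?
\end{question}

\subsection{Many colours}
The loss of $(q+1)^2$ arises in Lemma~\ref{lem:step}, where the $q+1$ types of forks must be spaced $q$ places apart along a comb. In particular, the uniformity of our examples grows with the number of colours at which the jump occurs. We do not know whether this is necessary.

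\begin{question}
Is there a fixed $k$ such that $h_q(k)\ge2$ for infinitely many $q$?
\end{question}

\subsection{Connectivity}
Our upper bounds make essential use of vertices of degree one. Recall that a $k$-graph is \emph{tightly connected} if any two of its edges are linked by a sequence of edges in which consecutive terms share $k-1$ vertices.

\begin{question}
For every $h$, is there a sequence of tightly connected hypergraphs of some fixed uniformity, without isolated vertices, whose $2$-colour Ramsey numbers are linear and whose $3$-colour Ramsey numbers grow at least as a tower of height $h$?
\end{question}

\end{document}
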